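\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\trg}{\ensuremath{(\bigtriangleup)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newdefinition{example}{Example}

\begin{document}
\begin{frontmatter}

\title{A sharp independence bound and a short proof of the classification of MB-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Aranda and Hartman's classification of countably infinite MB-homogeneous graphs up to bimorphism-equivalence. Its core is an extremal choice of finitely many vertices, which shows that an MH-homogeneous graph with finite star number $\sigma\geq2$ has independence number at most $2\sigma-1$. This improves their bound and is best possible for every $\sigma\geq 2$.
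\end{abstract}

\end{frontmatter}

\section{Introduction}

Homogeneity conditions ask that maps between finite parts of a structure come from maps of the whole structure. In the classical case isomorphisms extend to automorphisms, and the countable graphs with this property were determined by Lachlan and Woodrow~\cite{LW}. Cameron and Ne\v set\v ril~\cite{CN}, followed by Lockett and Truss~\cite{LT}, considered other kinds of maps. A graph is \emph{HH-homogeneous} if all homomorphisms between its finite induced subgraphs extend to endomorphisms. It is \emph{MH-homogeneous} if the injective ones do, and \emph{MB-homogeneous} if the injective ones extend to bijective endomorphisms. The first and third conditions each imply the second.

Coleman, Evans and Gray~\cite{CEG} constructed $2^{\aleph_0}$ countable MB-homogeneous graphs, and asked in their Question~4.12 whether there are only five countably infinite ones up to bimorphism-equivalence. Aranda and Hartman~\cite[Theorem 26]{AH} proved that this is so. Aranda~\cite{A} later extended the classification to graphs in which only isomorphisms are required to extend to bijective endomorphisms.

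The difficulty lies in the graphs that have large independent sets but no large induced stars. Aranda and Hartman exclude them by showing that a countably infinite connected HH-homogeneous graph with finite star number $\sigma\geq2$ has independence number at most $2\sigma+\lceil\sigma/2\rceil-2$ \cite[Theorem 20]{AH}. Their argument concerns the common neighbourhoods of the $\sigma$-subsets of an independent dominating set. They find infinite cliques in these neighbourhoods, prove in four steps that intersecting subsets have neighbourhoods joined with infinite degrees, and then build triangles with different domination numbers. The passage to MB-homogeneous graphs uses the theorem of Rusinov and Schweitzer~\cite{RS} that MH and HH coincide for countable graphs.

We prove the classification (Theorem~\ref{thm:main}) with one finite lemma in place of this analysis. Choose one common neighbour for each $\sigma$-subset of a large finite independent set, so that the chosen vertices span as many edges as possible. Then intersecting subsets receive adjacent vertices (Lemma~\ref{lem:cones}), and a map that moves a single vertex of this configuration gives a contradiction. No infinite clique has to be found, and neither Ramsey's theorem nor the equality of MH and HH is used. The argument also yields the optimal bound $2\sigma-1$ (Theorem~\ref{thm:bound}), which to our knowledge is new for $\sigma\geq3$.

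Several ideas are taken from~\cite{AH}. They include the reduction to a bound in terms of the star number, the role of intersecting $\sigma$-subsets, and the plan of comparing two copies of a clique plus an independent set. The two maps in our Lemma~\ref{lem:cones} adapt maps from their Claim~13 and Lemma~18. What we add is the simultaneous extremal choice, which supplies both copies at once, and the configuration in Theorem~\ref{thm:bound}. The remaining ingredients are known and elementary. We credit them where they occur and prove them in full, so that no proof depends on a citation.

Section~\ref{sec:bound} contains the bound and Section~\ref{sec:MB} the classification.

\section{The independence number of MH-homogeneous graphs}\label{sec:bound}

Graphs are undirected and loopless, and $\sim$ denotes adjacency. We identify a set of vertices with the subgraph it induces, and write $\binom{I}{m}$ for the set of $m$-element subsets of $I$.

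\begin{definition}
Let $G$ be a graph.
\begin{enumerate}
\item A \emph{homomorphism} is a map that sends edges to edges, and a \emph{monomorphism} is an injective homomorphism. A \emph{local monomorphism} of $G$ is a monomorphism from a finite subset of $G$ into $G$.
\item A \emph{cone} over $A\subseteq G$ is a vertex adjacent to all of $A$; it necessarily lies outside $A$. We say that $G$ has \trg\ if each of its finite subsets has a cone.
\item The \emph{independence number} $\alpha(G)$ is the supremum of the sizes of the finite independent sets in $G$. The \emph{star number} $\sigma(G)$ is the supremum of the sizes of those that have a cone. Either may be $\infty$.
\end{enumerate}
\end{definition}

We begin with three observations that are used in \cite{CN,AH}.

\begin{proposition}\label{prop:basic}
Let $G$ be MH-homogeneous.
\begin{enumerate}
\item[(a)] If the domain of a local monomorphism has a cone, then so does its image.
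\item[(b)] Every finite set of at most $\sigma(G)$ vertices has a cone. In particular, $G$ has \trg\ if $\sigma(G)=\infty$.
\item[(c)] Let $x$ be a cone over an independent set $S$ with $|S|=\sigma(G)<\infty$. Then every neighbour $z\notin S$ of $x$ has a neighbour in $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), extend the map to an endomorphism and apply it to the cone. For (b), some independent set of the same size has a cone, and any bijection from it to the given set is a local monomorphism. If (c) failed, $x$ would be a cone over the independent set $S\cup\{z\}$, of size $\sigma(G)+1$.
\end{proof}

Suppose that $m=\sigma(G)$ is finite and positive, and that $I\subseteq G$ is independent. A cone over $S\in\binom{I}{m}$ lies outside $I$, and by the definition of $\sigma(G)$ it has no neighbours in $I\setminus S$. In particular, cones over different members of $\binom{I}{m}$ are different. We use these facts without further mention.

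\begin{lemma}\label{lem:cones}
Let $G$ be MH-homogeneous with finite star number $m\geq2$, and let $I$ be a finite independent set with $|I|\geq2m-1$. One can choose a cone $x_S$ over each $S\in\binom{I}{m}$ so that $x_S\sim x_T$ whenever $S$ and $T$ are distinct and intersect.
\end{lemma}
\begin{proof}
Cones exist by Proposition~\ref{prop:basic}(b). Choose them so that the number of pairs $\{S,T\}$ with $x_S\sim x_T$ is as large as possible. Suppose that $S\neq T$ and $t\in S\cap T$, but $x_S\not\sim x_T$.

We first find a cone over $T\cup\{x_S\}$. Take $D\subseteq I\setminus S$ of size $m-1$, and a cone $z$ over the $m$-element set $D\cup\{x_S\}$. As $D$ is nonempty, $z\notin I$, so by Proposition~\ref{prop:basic}(c) it has a neighbour $s\in S$. Thus $z$ is a cone over $D\cup\{s,x_S\}$, a set whose only edge is $sx_S$. Fix $x_S$, send $s$ to $t$, and send $D$ bijectively to $T\setminus\{t\}$. Since $t\sim x_S$, this is a local monomorphism, so its image $T\cup\{x_S\}$ has a cone $y$.

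Now fix $I\cup\{x_S\}$ pointwise and send $x_T$ to $y$. This is also a local monomorphism, because $y\notin I\cup\{x_S\}$ and the neighbours of $x_T$ in $I\cup\{x_S\}$ are just the elements of $T$. Extend it to an endomorphism $F$. For every $U\in\binom{I}{m}$, the vertex $F(x_U)$ is again a cone over $U$. This new choice of cones keeps all the adjacent pairs of the old one, and in addition $F(x_S)=x_S\sim y=F(x_T)$. This contradicts maximality.
\end{proof}

\begin{theorem}\label{thm:bound}
If $G$ is MH-homogeneous and $2\leq\sigma(G)<\infty$, then $\alpha(G)\leq2\sigma(G)-1$.
\end{theorem}
\begin{proof}
Put $m=\sigma(G)$ and suppose that $I$ is an independent set of size $2m$. Choose cones $x_S$ as in Lemma~\ref{lem:cones}, and partition $I$ into sets $J$ and $D$ with $|J|=m+1$ and $|D|=m-1$. Any two $m$-element subsets of $J$ intersect, so the vertices
\[
c_j=x_{J\setminus\{j\}}\qquad(j\in J)
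\]
form a clique $C$.

Fix $a\in J$. The set $D\cup\{a\}$ meets $J\setminus\{j\}$ for every $j\neq a$, so $x_{D\cup\{a\}}$ is a cone over
\[
D\cup\{a\}\cup(C\setminus\{c_a\}).
\]
The neighbours of $a$ in this set all lie in $C\setminus\{c_a\}$, and are therefore adjacent to $c_a$. Hence moving $a$ to $c_a$ and fixing the other vertices is a local monomorphism. Its image $D\cup C$ has a cone $w$, and $w\notin I$ because $D$ is nonempty.

Apply Proposition~\ref{prop:basic}(c) twice. Since $w\sim c_a$, the vertex $w$ has a neighbour $j\in J$. Since $w\sim c_j$, it has a neighbour $k\in J\setminus\{j\}$. Then $w$ is a cone over the independent set $D\cup\{j,k\}$ of size $m+1$, a contradiction.
\end{proof}

The following example, which is not needed for the classification, shows that the bound is attained for every star number $m\geq2$ by a connected HH-homogeneous graph. For $m=2$ it is a graph of Rusinov and Schweitzer~\cite{RS}, called $RS(3)$ in~\cite{AH}.

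\begin{example}
Let $G$ consist of an independent set $I$ of size $2m-1$ and a disjoint countable clique. Partition the clique into infinite sets $K_S$, one for each $S\in\binom{I}{m}$, and join every vertex of $K_S$ to every vertex of $S$.

An independent set that meets $K_S$ has at most $1+|I\setminus S|=m$ vertices. Independent sets of size $m+1$ therefore lie in $I$, and have no cone. Conversely, if a finite set $A$ contains no such set, then $A\cap I\subseteq S$ for some $S\in\binom{I}{m}$, and any vertex of $K_S\setminus A$ is a cone over $A$. Hence $\sigma(G)=m$ and $\alpha(G)=2m-1$.

Let $f\colon A\to G$ be a homomorphism with $A$ finite, let $v\notin A$, and let $B$ be the set of neighbours of $v$ in $A$. An independent subset of $f[B]$ lifts to one of the same size in $B$, so it has at most $m$ vertices. Thus $f[B]$ has a cone, and we can extend $f$ by sending $v$ to it. Repeating this along an enumeration of $G$ proves HH-homogeneity.
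\end{example}

\begin{corollary}\label{cor:dichotomy}
An MH-homogeneous graph $G$ with $\alpha(G)=\infty$ has \trg\ or is a disjoint union of cliques.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:bound}, either $\sigma(G)=\infty$ or $\sigma(G)\leq1$. In the first case Proposition~\ref{prop:basic}(b) applies. In the second, $G$ has no induced path on three vertices, so its components are cliques.
\end{proof}

\section{MB-homogeneous graphs}\label{sec:MB}

A \emph{bimorphism} is a bijective homomorphism, and two graphs are \emph{bimorphism-equivalent} if each has a bimorphism onto the other. We write $\overline G$ for the complement of $G$, $K_\omega$ for the countably infinite clique, and $I_\omega[K_\omega]$ for the disjoint union of $\aleph_0$ copies of $K_\omega$. The \emph{Rado graph} $\mathcal R$ is the countable graph in which, for all disjoint finite sets $A$ and $B$, some vertex outside $A\cup B$ is adjacent to all of $A$ and to none of $B$. In particular, both $\mathcal R$ and $\overline{\mathcal R}$ have \trg.

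The next two propositions go back to \cite{CN,CEG}. The edge-counting proof of Proposition~\ref{prop:MB}(b) appears, as an iteration, in~\cite[Section 3]{A}.

\begin{proposition}\label{prop:rado}
If $G$ is countably infinite and both $G$ and $\overline G$ have \trg, then $G$ is bimorphism-equivalent to $\mathcal R$.
\end{proposition}
\begin{proof}
It suffices to find a bimorphism $G\to H$ for any two graphs $G,H$ that satisfy the hypotheses. Let $f$ be a monomorphism from a finite set $A\subseteq G$ into $H$. We can add any new vertex of $G$ to the domain by sending it to a cone over $f[A]$ in $H$. We can add any new vertex of $H$ to the image by taking as its preimage a cone over $A$ in $\overline G$. In both cases the result is a monomorphism. Start with the empty map, alternate the two steps along enumerations of $G$ and $H$, and take the union.
\end{proof}

\begin{proposition}\label{prop:MB}
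Let $G$ be an infinite MB-homogeneous graph.
\begin{enumerate}
\item[(a)] $\overline G$ is MB-homogeneous.
\item[(b)] If $G$ has an edge, then every vertex lies in arbitrarily large finite cliques.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $f$ is a local monomorphism of $\overline G$, then $f^{-1}$ is a local monomorphism of $G$, and extends to a bimorphism $F$ of $G$. Then $F^{-1}$ is a bimorphism of $\overline G$ that extends $f$.

(b) Take a set of $n$ vertices with as many edges as possible. If two of them were nonadjacent, a bimorphism sending this pair to an edge would produce a set of $n$ vertices with more edges. So the set is a clique. A bimorphism sending one of its vertices to a prescribed vertex $v$ carries it to a clique of size $n$ containing $v$.
\end{proof}

\begin{theorem}[Aranda and Hartman~\cite{AH}]\label{thm:main}
Every countably infinite MB-homogeneous graph $G$ is isomorphic to one of
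\[
K_\omega,\qquad \overline{K_\omega},\qquad I_\omega[K_\omega],\qquad \overline{I_\omega[K_\omega]},
\]
or is bimorphism-equivalent to the Rado graph.
\end{theorem}
\begin{proof}
We may assume that both $G$ and $\overline G$ have an edge, since otherwise $G$ is $K_\omega$ or $\overline{K_\omega}$. By Proposition~\ref{prop:MB}, both graphs are MB-homogeneous and contain arbitrarily large cliques. Hence $\alpha(G)=\alpha(\overline G)=\infty$, and Corollary~\ref{cor:dichotomy} applies to both.

If both have \trg, then $G$ is bimorphism-equivalent to $\mathcal R$ by Proposition~\ref{prop:rado}. Otherwise one of them is a disjoint union of cliques. There are infinitely many of these cliques because the independence number is infinite, and each is infinite by Proposition~\ref{prop:MB}(b). So $G$ or $\overline G$ is isomorphic to $I_\omega[K_\omega]$.
\end{proof}

\end{document}
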